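\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ZZ{{\bf Z}}
\def\RR{{\bf R}}
\def\CC{{\bf C}}
\def\PP{{\bf P}}
\def\V{{\cal V}}
\def\Char{{\rm Char}\,}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill$\Box$\medskip}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exam}[prop]{Example}
\newtheorem{prob}[prop]{Problem}

\title{Uniform bounds for the supports of homotopy groups of complements to ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the characters in the support of the first non-trivial homotopy group of the complement to a divisor with smooth ample components. We prove a vanishing theorem which is a counterpart, in every dimension, of Nori's inequality for curves on surfaces. For components of bounded degree with ordinary isolated non-normal crossings, we show that each character in the support satisfies a relation of bounded length, unless the divisor is of pencil type. The bound depends neither on the number of components nor on the multiplicities of the singular points. For an arbitrary arrangement of hyperplanes of rank at least $k+2$, we show that the eigenvalues of the monodromy on $H^k$ of the Milnor fiber have order $O(k^4\mu_k)$, where $\mu_k$ is the largest multiplicity of an edge of codimension $k$.
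\end{abstract}

\section{Introduction}

By the theorems of Abhyankar \cite{Abh} and Nori \cite{Nori}, the complement to an irreducible curve on a simply connected surface has an abelian fundamental group once the self-intersection of the curve exceeds a sum of contributions of its singular points. Libgober \cite{Annals}, \cite{ample} found the setting in which such questions can be asked about higher homotopy groups. Let $X$ be a simply connected projective manifold of dimension $n+1\ge 3$, and let $D=\bigcup D_i$ be a divisor with smooth ample components and isolated non-normal crossings. Then $\pi_1(X-D)$ is abelian, and $\pi_n(X-D)$ is the first homotopy group on which it can act non-trivially. Away from the identity, the support of this module consists of the characters $\chi$ with $H_n(X-D,\chi)\ne0$. The problem raised in \cite{ample} is to describe the support in terms of the geometry of $D$.

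The basic restriction on the support comes from the divisibility and non-resonance theorems (cf. \cite{ESV}, \cite{eigen}, \cite{CDO}, \cite{DM}, and the refinement \cite{Xie}): a character in it has to be {\it resonant} somewhere on $D$. For an arrangement of hyperplanes this says that the order of an eigenvalue of the monodromy on $H^k$ of the Milnor fiber divides the multiplicity of an edge of codimension at most $k+1$. These multiplicities can be arbitrarily large. Nevertheless, for non-concurrent lines in $\PP^2$ only small orders were expected (cf. \cite{PS}), and Xie, Yu and Zheng \cite{XYZ} recently proved that the order is at most $5$.

Their proof combines Hirzebruch's inequality with the fact that $i\omega\wedge\bar\omega$ is non-negative on all curves when $\omega$ is a holomorphic $1$-form. For $n\ge2$ there are classes of intermediate Hodge type, and these have no such positivity. Indeed, for general singularities the analog of Nori's inequality is false. A general surface $g^2=\ell h$ of even degree $d$ in $\PP^3$, with $\ell$ linear, has only $d(d-1)/2$ nodes, far fewer than $d^3$, but its double cover has a defect (cf. \cite{Clemens}).

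In the present work we show that enough positivity survives when the tangent cones of $D$ are unions of hyperplanes. This has three consequences, valid in all dimensions.

The first is an inequality of Nori type (Theorem \ref{nori}). Suppose that $\chi$ is resonant at only finitely many points, and that $t_j$ of them lie on at least $j$ components. For $X=\PP^{n+1}$ the statement is
$$\deg D>4(n+1)^2\sum_{j\ge1} t_j^{1/(n+1)}\quad\Longrightarrow\quad H^n(X-D,\chi)=0 .$$
This is sharp up to the factor $4(n+1)^2$.

The second concerns arbitrary arrangements of hyperplanes of rank at least $k+2$ (Theorem \ref{arr}, Corollary \ref{milnor}). Let $\mu_k$ be the largest multiplicity of an edge of codimension $k$. Then each eigenvalue $\lambda$ of the monodromy on $H^k$ of the Milnor fiber satisfies
\begin{equation}\label{order}
{\rm ord}(\lambda)\le c\,k^4\mu_k
\end{equation}
with an absolute constant $c$. Thus the multiplicities in codimension $k+1$ play no role. In the setting of \cite{ample}, i.e. for non-concurrent hyperplanes in $\PP^{n+1}$ with isolated non-normal crossings, the order on $H^n$ is at most $cn^5$. There is a similar statement for all characters. For $k=1$ the constant of \cite{XYZ} is much better than ours. For $k\ge2$ we know of no earlier bound of this kind.

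The third is a uniform bound on any simply connected $X$ (Theorem \ref{general}). Suppose that the components have bounded degree and that any $n+1$ of them meet transversally. Then either $D$ is composed with a rational map $X\dashrightarrow\PP^n$ defined by $n+1$ of its components, or every character in the support satisfies a relation of bounded length. This appears to be new already for arrangements of conics in the plane (cf. \cite{DPS}).

In section \ref{setting} we fix the setting. In section \ref{hodge} we attach to a twisted cohomology class a non-negative {\it mass} at each resonant point. Using the limit mixed Hodge structure of a pencil, we show that the total mass at the smooth points of any hypersurface is bounded in terms of its degree. This is the main new ingredient, and it yields the inequality of Nori type in section \ref{norisection}. Section \ref{incidence} contains the incidence estimate which replaces Hirzebruch's inequality. The uniform bounds are proved in sections \ref{arrsection} and \ref{amplesection}. The examples in section \ref{examples} show that the factor $\mu_k$ and the exception for divisors of pencil type are necessary, and that the order $n+2$ occurs for every $n$.

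\section{Characteristic varieties and resonant points}\label{setting}

In this section we describe the divisors to be considered and collect standard facts about their local systems.

Throughout, $n\ge1$ and $r=n+1$. Let $X$ be a complex projective manifold of dimension $r$ with a very ample divisor $H$. Let $D=D_1\cup\dots\cup D_N$ be a divisor with smooth ample components, and put $M=X-D$. We consider two cases.

\begin{itemize}
\item[(H)] $X=\PP^r$, and $H$ and all $D_i$ are hyperplanes. No condition is imposed on their position. We let $\mu$ be the largest number of the $D_i$ containing a line.
\item[(O)] $D$ has {\it ordinary} isolated non-normal crossings, i.e. any $j\le r$ components are transversal at each of their common points. We put $\mu=n$.
\end{itemize}
A {\it stratum} is a connected component of a non-empty intersection of components of $D$. For $x\in D$ let $I(x)=\{i\mid x\in D_i\}$ and $m_x=|I(x)|$.

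We identify $\chi\in\Char\pi_1(M)$ with a rank one local system and put
$$\V^k(M)=\{\chi\mid H^k(M,\chi)\neq0\}.$$
In case (O), if $X$ is simply connected and $n\ge2$, then $\pi_1(M)$ is abelian and
\begin{equation}\label{pin}
\pi_n(M)\otimes_{\ZZ[\pi_1(M)]}\CC_\chi=H_n(M,\chi)\qquad(\chi\ne1)
\end{equation}
by \cite[sections 2 and 3]{ample}. Hence the support of $\pi_n(M)\otimes\CC$ agrees with $\V^n(M)$ away from the identity, up to the inversion $\chi\mapsto\chi^{-1}$. All our conclusions are invariant under inversion.

Let $\chi_i$ be the value of $\chi$ on a meridian of $D_i$.

\begin{dfn} A point $x\in D$ is resonant for $\chi$ if $\prod_{i\in I(x)}\chi_i=1$. We denote the set of resonant points by $\Sigma=\Sigma(\chi)$, and say that $\chi$ has isolated resonance if $\Sigma$ is finite.
\end{dfn}

In this case all $\chi_i\ne1$ and each point of $\Sigma$ is a stratum. For example, a character with all $\chi_i=\lambda$ has isolated resonance if the order of $\lambda$ exceeds $\mu$.

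By \cite{BW} (cf. also \cite{Arapura}), $\V^n(M)$ is a finite union of subtori translated by characters of finite order. So characters of finite order are Zariski dense in it, and we obtain:

\begin{lem}\label{torsion}
If $\chi\in\V^n(M)$ satisfies finitely many given conditions of the form $\prod\chi_i^{a_i}\ne1$, then so does some $\chi'\in\V^n(M)$ of finite order. In particular one can have $\Sigma(\chi')\subset\Sigma(\chi)$.
\end{lem}

Let $\pi:\tilde X\to X$ be the blow up of all strata in the order of increasing dimension in case (H) (cf. \cite{DP}), and of all zero-dimensional strata in case (O). Then $\pi^{-1}(D)$ has simple normal crossings. Each of its components lies over a stratum, and the monodromy of $\chi$ about it is $\prod_{i\in I(x)}\chi_i$ for a general point $x$ of this stratum.

Suppose that $\chi$ has isolated resonance. For $p\in\Sigma$, let $E_p^\circ$ be the component corresponding to $p$, with the other components removed. It is the complement in $\PP(T_pX)=\PP^n$ to the hyperplanes $P_i=\PP(T_pD_i)$, $i\in I(p)$. The local system $\chi$ extends to the open set
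$$U=M\cup\bigcup_{p\in\Sigma}E_p^\circ\subset\tilde X .$$

\begin{lem}\label{clean} Let $\chi$ have isolated resonance.

{\rm (a)} The map $H^*_c(U,\chi)\to H^*(U,\chi)$ is an isomorphism.

{\rm (b)} If $p\in\Sigma$ and $\Theta\subset\PP(T_pX)$ is a linear subspace, then $H^j(E_p^\circ\cap\Theta,\chi)$ and $H_c^j(E_p^\circ\cap\Theta,\chi)$ vanish for $j\ne\dim\Theta$.

{\rm (c)} The map $H^n(U,\chi)\to H^n(M,\chi)$ is an isomorphism.
\end{lem}

\pf The monodromy about each component of the normal crossings divisor $\tilde X-U$ is non-trivial. By the K\"unneth formula the derived direct image of $\chi$ has zero stalks on this divisor, which gives (a).

Let $y$ be a point of $\bigcup P_i$. The set $\{i\mid y\in P_i\}$ equals $I(x)$ for a general point $x$ of a stratum of positive dimension through $p$. So the product of the corresponding $\chi_i$ is not $1$. Blow up all edges of the arrangement induced on $\Theta$. The monodromy about each boundary component is then non-trivial, and as in (a) we get $H^*_c=H^*$ for $E_p^\circ\cap\Theta$. This variety is smooth and affine, so (b) follows.

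Part (c) follows from the Gysin sequence and from (b) with $\Theta=\PP^n$. \qed

\section{Hodge theory of cyclic covers and local masses}\label{hodge}

In this section we assume that
\begin{equation}\label{standing}
\chi\ \hbox{has finite order and isolated resonance, and }H^n(M,\chi)\ne0 .
\end{equation}

Let $V\to U$ be the unbranched cyclic cover defined by $\chi$. Normalize $\tilde X$ in $V$ and resolve the singularities by blow ups with centers outside $V$. We obtain a projective manifold $Y$ and a map $\rho:Y\to\tilde X$ with $\rho^{-1}(U)=V$. Put $\sigma=\pi\rho$ and $V_p=\rho^{-1}(E_p^\circ)$.

The divisor $D$ is ample, and $\sigma$ is composed of a finite map and of blow ups with centers over $D$. Hence $Y$ has an ample divisor $A$, not necessarily effective, supported on $\sigma^{-1}(D)$. We write
\begin{equation}\label{ampleA}
A=A'+A'',\qquad {\rm Supp}\,A'\subset Y-V,\qquad {\rm Supp}\,A''\subset\sigma^{-1}(\Sigma).
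\end{equation}

Cohomology with coefficients in $\chi$ is an eigenspace in the cohomology of the cover; we mark it by the subscript $\chi$. We write $I^{a,b}$ for Deligne's splitting of a mixed Hodge structure. It is preserved by all morphisms (cf. \cite[chapter 3]{PetSt}). The weights of $H^n_c(V)$ are at most $n$, and those of $H^n(V)$ are at least $n$. So by Lemma \ref{clean} the space $H^n_c(V)_\chi$ is non-zero and has only weight $n$. Fix $a$ and a class
$$0\ne\omega\in I^{a,n-a}H^n_c(V)_\chi ,$$
and denote its image in $H^n(Y)$ by the same letter. Let $\epsilon=i^{2a-n}(-1)^{n(n-1)/2}$ be the factor in the Hodge--Riemann relations. For a divisor $L$ on $X$ and for $p\in\Sigma$ put
$$\eta(L)=\epsilon\int_Y\omega\cup\bar\omega\cup\sigma^*[L],\qquad e_p=\epsilon\int_{V_p}\omega\cup\bar\omega .$$
These are real numbers. We call $e_p$ the {\it mass} of $p$, and write $e(S)=\sum_{p\in S}e_p$.

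\begin{theo}\label{mass} Assume (\ref{standing}).

{\rm (a)} $\eta(L)>0$ for every ample $L$, and $e_p\ge0$ for every $p\in\Sigma$.

{\rm (b)} $\eta(D_i)=e(\Sigma\cap D_i)$ for every $i$.

{\rm (c)} Let $W$ be an effective ample divisor and $S\subset\Sigma\cap W$. Let $z_p$ be the multiplicity of $W$ at $p$, and $\Theta_p\subset\PP(T_pX)$ its projectivized tangent cone. If $H^n_c(E_p^\circ\cap\Theta_p,\chi)=0$ for all $p\in S$, then
$$\sum_{p\in S}z_pe_p\le\eta(W).$$

{\rm (d)} If an effective ample divisor $W$ has multiplicity one at each point of $S\subset\Sigma$, then $e(S)\le\eta(W)$.
\end{theo}

Nothing is assumed about the singularities of $W$ outside $S$. For arrangements of lines, the class $i\omega\wedge\bar\omega$ is the one used in \cite{XYZ}. Part (b) can be viewed as a Hodge theoretic form of the criterion in \cite{Xie}.

\medskip
\pf The divisor $\sigma^*D_i$ is the sum of the closures of the $V_p$ with $p\in\Sigma\cap D_i$, each taken once, and of a divisor in $Y-V$. The class $\omega$ vanishes on the latter. This gives (b).

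For an effective divisor $Z$ on $Y$ and classes $\alpha,\beta$ of degree $n$ on its support, put $\langle\alpha,\beta\rangle_Z=\epsilon(\alpha\cup\bar\beta)[Z]$. Here the components of $Z$ are counted with their multiplicities.

To prove $\eta(L)>0$ we may assume that $L$ is very ample. Let $W\in|L|$ be general. Then $Z=\sigma^{-1}(W)$ is smooth and misses $\sigma^{-1}(\Sigma)$. By (\ref{ampleA}) the class $\omega|_Z$ is primitive with respect to $A$. It is non-zero, because $H^n(M,\chi)\to H^n(M\cap W,\chi)$ is injective by the Lefschetz theorem \cite{GM}. By the Hodge--Riemann relations, $\eta(L)=\langle\omega,\omega\rangle_Z>0$.

We turn to (c). Replacing $W$ by a multiple, we may assume that it is very ample. Join $W_0=W$ to a general member of $|W|$ by a pencil $W_t$, and put $Z_t=\sigma^*W_t$. For small $t\ne0$ the divisor $Z_t$ is smooth and misses $\sigma^{-1}(\Sigma)$. Give $H^n(Z_t)$ the limit mixed Hodge structure for $t\to0$. We use two standard facts (\cite[Theorem 6.16]{Schmid}, \cite[chapter 11]{PetSt}).

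\begin{itemize}
\item[(i)] The specialization $sp:H^*(Z_0)\to H^*(Z_t)$ is a morphism of mixed Hodge structures, as one sees by pulling back to a semistable model. Its image is invariant under the monodromy. It commutes with cup products and with restriction from $Y$, and $\langle sp\,\alpha,sp\,\beta\rangle_{Z_t}=\langle\alpha,\beta\rangle_{Z_0}$.
\item[(ii)] On $A$-primitive cohomology, the intersection form polarizes the kernel of the logarithm of the unipotent part of the monodromy on ${\rm Gr}^W_n$. In particular $\langle\gamma,\gamma\rangle_{Z_t}\ge0$ for each primitive invariant class $\gamma\in I^{a,n-a}H^n(Z_t)$.
\end{itemize}

For $p\in S$ let $V_p'=\rho^{-1}(E_p^\circ-\Theta_p)$. These are disjoint open subsets of $Z_0$, and $Z_0$ has multiplicity $z_p$ along $V_p'$. By the hypothesis on $\Theta_p$, the map
$$H^n_c(V'_p)_\chi\longrightarrow H^n_c(V_p)_\chi$$
is onto. So $\omega|_{V_p}$ has a preimage in $I^{a,n-a}H^n_c(V_p')$. Let $\alpha_p\in I^{a,n-a}H^n(Z_0)$ be its extension by zero.

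The bundle ${\cal O}(A')$ is trivial on $V_p'$, so $\alpha_p\cup[A']=0$. Since $A''$ misses $Z_t$, the class $sp\,\alpha_p$ is primitive. So is $sp\,\omega$, for the same reason. By (i) and (ii), the form $\langle\ ,\ \rangle_{Z_0}$ is positive semi-definite on the span of $\omega$ and the $\alpha_p$. Its values are
$$\langle\omega,\omega\rangle=\eta(W),\qquad\langle\alpha_p,\omega\rangle=\langle\alpha_p,\alpha_p\rangle=z_pe_p,\qquad\langle\alpha_p,\alpha_q\rangle=0\quad(p\ne q).$$
Therefore $z_pe_p\ge0$, and
$$0\le\Big\langle\omega-\sum_{p\in S}\alpha_p,\ \omega-\sum_{p\in S}\alpha_p\Big\rangle=\eta(W)-\sum_{p\in S}z_pe_p .$$
This proves (c).

If $z_p=1$, then $\Theta_p$ is a linear space of dimension $n-1$, and the hypothesis of (c) holds by Lemma \ref{clean}(b). This gives (d). Taking $W$ smooth through $p$, we also get $e_p\ge0$. \qed

\section{An inequality of Nori type}\label{norisection}

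A hypersurface of small degree through a given finite set may be singular at most of its points. In this section we first remove the smoothness assumption from Theorem \ref{mass}(d), at the cost of a constant, and then deduce the vanishing theorem.

\begin{lem}\label{small} Assume (\ref{standing}). If $S\subset\Sigma$ and $\binom{\delta+r}{r}>|S|$ for an integer $\delta\ge0$, then $e(S)\le4r\delta\,\eta(H)$. In particular
\begin{equation}\label{root}
e(S)\le 4r^2|S|^{1/r}\eta(H).
\end{equation}
\end{lem}

\pf Take a general linear projection $g:X\to\PP^r$. It is finite, injective on $S$ and \'etale at the points of $S$. The set $g(S)$ lies on a hypersurface $f=0$ of degree $\delta$. We show by induction on $\delta$ that this alone implies $e(S)\le4r\delta\eta(H)$. For $\delta=0$ the set $S$ is empty.

Let $S_z$ consist of the $p\in S$ for which $f$ has multiplicity $z$ at $g(p)$. For a general $v\in\CC^{r+1}$, the form $\partial_v^{z-1}f$ has multiplicity one at every point of $g(S_z)$. Theorem \ref{mass}(d) gives $e(S_z)\le\delta\eta(H)$. We use this for $z<2r$.

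At the remaining points $f$ has multiplicity at least $2r$. By \cite{ELS}, such a form lies in the square of the ideal of these points. So they lie on a hypersurface of degree at most $\delta/2$ (the Waldschmidt--Skoda bound). By induction their mass is at most $2r\delta\eta(H)$, and the first claim follows.

For (\ref{root}) take $\delta=\lfloor r|S|^{1/r}\rfloor$ and use $\binom{\delta+r}{r}\ge(1+\delta/r)^r$. \qed

\begin{theo}\label{nori} In case {\rm (H)} or {\rm (O)}, let $\chi$ be a character with isolated resonance. Let $t_j$ be the number of $p\in\Sigma(\chi)$ with $m_p\ge j$. If the $\RR$-divisor
$$D-4r^2\Big(\sum_{j\ge1}t_j^{1/r}\Big)H$$
is ample, then $H^n(X-D,\chi)=0$.
\end{theo}

\pf Otherwise, by Lemma \ref{torsion}, we may assume (\ref{standing}); the $t_j$ can only decrease. By Theorem \ref{mass}(b) and (\ref{root}),
$$\eta(D)=\sum_{p\in\Sigma} m_pe_p=\sum_{j\ge1}e(\{p\in\Sigma\mid m_p\ge j\})\le4r^2\Big(\sum_{j\ge1}t_j^{1/r}\Big)\eta(H).$$
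This contradicts Theorem \ref{mass}(a). \qed

\section{Points of large multiplicity}\label{incidence}

A naive count bounds the number of points lying on $m$ components by a multiple of $(N/m)^r$. In Lemma \ref{small} this just fails to give a contradiction, so we need a saving which grows with $m$.

Such savings are provided by theorems of Szemer\'edi--Trotter type (cf. \cite{ET}, \cite{Toth}, \cite{Zahl}, and \cite{Lewko} for a recent algebraic approach), which in the plane are stronger than what follows. We give a direct proof, since we need complex hypersurfaces and control of the dependence on $r$. It uses the isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}, and a trace bound for the rank as in \cite{DSW}. For another use of isotropic position for arrangements cf. \cite{dBP}.

Embed $X$ by $H$. For a finite set $T\subset X$, let $h_T(k)$ be the number of conditions which $T$ imposes on forms of degree $k$. For a fixed non-empty finite set $S\subset X$ put
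$$s(k)=\max_{\emptyset\ne S'\subset S}\frac{|S'|}{h_{S'}(k)} .$$

\begin{lem}\label{frame} For each non-empty $S'\subset S$ and each $k$ there are numbers $x_{pq}=x_{qp}\in[0,1]$, $p,q\in S'$, such that $x_{pp}=1$, $\sum_qx_{pq}\le2s(k)$, and
$$h_T(k)\ge\sum_{p\in T}\Big(\sum_{q\in T}x_{pq}\Big)^{-1}\qquad\hbox{for all }T\subset S'.$$
\end{lem}

\pf Represent the evaluations at the points of $S'$ by non-zero vectors $v_p$ spanning $\CC^h$. By the Rado--Horn theorem \cite{Horn}, they can be split into $\nu=\lceil s(k)\rceil<2s(k)$ independent sets. Extend these to bases $B_1,\dots,B_\nu\subset S'$. Let $\gamma_p\ge1/\nu$ be the proportion of the $B_j$ which contain $p$.

For $t\in\RR^{S'}$ let $G(t)=\sum e^{t_p}v_pv_p^*$. By the Cauchy--Binet formula, $\det G(t)\ge|\det B_j|^2\exp(\sum_{p\in B_j}t_p)$ for each $j$. Hence the function
$$\Phi(t)=\log\det G(t)-\sum\gamma_pt_p$$
is bounded below, and so it has points with arbitrarily small gradient. Put $w_p=e^{t_p/2}G(t)^{-1/2}v_p$. Then $\sum w_pw_p^*$ is the identity and $\partial\Phi/\partial t_p=|w_p|^2-\gamma_p$. We can therefore choose $t$ with $|w_p|^2\ge1/(2s(k))$ for all $p$.

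Let $u_p=w_p/|w_p|$ and $x_{pq}=|u_p^*u_q|^2$. Then $\sum_qx_{pq}\le2s(k)\sum_q|u_p^*w_q|^2=2s(k)$.

Given $T$, put $c_p=(\sum_{q\in T}x_{pq})^{-1}$ and $Q=\sum_{p\in T}c_pu_pu_p^*$. We have
$${\rm tr}\,Q^2=\sum_{p,q\in T}c_pc_qx_{pq}\le\sum_{p,q\in T}c_p^2x_{pq}=\sum_{p\in T}c_p={\rm tr}\,Q .$$
Thus $h_T(k)={\rm rk}\,Q\ge({\rm tr}\,Q)^2/{\rm tr}\,Q^2\ge\sum c_p$. \qed

Let $d$ be a bound for the degrees $D_i\cdot H^n$, with $d=1$ in case (H), and put $b=d^r$. In both cases, $r$ components which are transversal at a point have at most $b$ common points. Also, any $b+1$ points lie on at most $\mu$ common components. In case (O), the letters $C_1,C_2$ denote constants depending only on $X$, $H$ and $d$.

\begin{prop}\label{rich} Let $S$ be a set of points each lying on at least $m$ components. Let $K\ge1$ and $l=\lceil N/(Km)\rceil$.

{\rm (H)} If $m\ge16K^2\mu$, then $|S|\le4K\binom{2rl+r}{r}$.

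{\rm (O)} If $m\ge C_1K^{r(b+1)}$, then $|S|\le C_1Kl^r$.
\end{prop}

\pf We may assume $m\ge2\mu$, so $S$ is finite. Choose forms $f_i$ of degree $d$ which vanish on $D_i$ and at no point of $S-D_i$. Degrees of forms can be raised by multiplying by a linear form without zeros on $S$. Fix a non-empty $S'\subset S$.

{\it Step 1.} Draw $rl$ components independently and uniformly, in $r$ blocks of $l$. Call $p\in S'$ {\it caught} if $r$ of the drawn components pass through $p$ and are transversal there.

As long as the conormals at $p$ of the drawn components do not span, at least $m-\mu\ge m/2$ components through $p$ would enlarge their span. A block contains one of these with probability at least $1-e^{-1/(2K)}\ge1/(4K)$. So $p$ is caught with probability at least $(4K)^{-r}$.

Let $J_p$ be the set of drawn components through $p$. At most $b$ caught points have the same $J_p$; keep one for each value. The product of the drawn $f_i$ with $i\notin J_p$ is non-zero at $p$, and vanishes at $q$ unless $J_q\subset J_p$. So the points kept impose independent conditions in degree $rld$. Taking expectations, we get
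\begin{equation}\label{crude}
s(rld)\le b(4K)^r .
\end{equation}

{\it Step 2.} Take $x_{pq}$ as in Lemma \ref{frame} for a degree $k$. For $i\in I(p)$ let $y_{p,i}=\sum_{q\in S'\cap D_i}x_{pq}$, and let $\bar y_p$ be the mean of these numbers over $I(p)$.

Draw $l$ components $D_{i_1},\dots,D_{i_l}$. Let $T_j$ consist of the points of $S'$ which lie on $D_{i_j}$ and on no earlier one. The multiples of $f_{i_1}\cdots f_{i_{j-1}}$ vanish on $T_1,\dots,T_{j-1}$, and this product has no zero on $T_j$. Hence
$$h_{S'}(k+ld)\ge\sum_jh_{T_j}(k)\ge\sum_j\sum_{p\in T_j}y_{p,i_j}^{-1}.$$
A point $p$ lies on a drawn component with probability at least $1/(2K)$, and the first such component is uniformly distributed in $I(p)$. By convexity of $1/y$,
\begin{equation}\label{step}
h_{S'}(k+ld)\ge\frac1{2K}\sum_{p\in S'}\bar y_p^{\,-1}.
\end{equation}

{\it Step 3, case} (H). Two points lie on at most $\mu$ common hyperplanes, so $\bar y_p\le1+2\mu s(k)/m$. By (\ref{step}),
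$$s(k+l)\le2K+\frac{s(k)}{4K}.$$
Apply this $r$ times, starting from (\ref{crude}). We get $s(2rl)\le1+8K/3\le4K$, which implies the claim.

{\it Step 3, case} (O). Take $k=rld$. The number $\max(y_{p,i}-b,0)^{b+1}$ is at most the sum of the products $x_{pq_0}\cdots x_{pq_b}$ over sequences of distinct points of $S'\cap D_i$. Each sequence occurs for at most $\mu$ values of $i$. Since $y\le b+1+\max(y-b,0)^{b+1}$, we get
$$\bar y_p\le b+1+\mu(2s(k))^{b+1}/m\le b+2,$$
by (\ref{crude}), if $C_1$ is large. So $|S|\le2K(b+2)h_S((r+1)ld)$. It remains to bound $h_S$ by the Hilbert function of $X$. \qed

Let $J$ be a subfamily of the components, and let $m_p^J$ be the number of its members through $p$. Given $K_0\ge1$, put
$$m_0=16K_0^2\mu\ \ \hbox{in case (H)},\qquad m_0=C_1K_0^{r(b+1)}\ \ \hbox{in case (O)}.$$
Call $p\in\Sigma$ {\it heavy} for $J$ if $m_p^J>|J|/K_0$, and {\it intermediate} if $m_0\le m_p^J\le|J|/K_0$.

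\begin{coro}\label{light} Assume (\ref{standing}). The sum of $m_p^Je_p$ over the intermediate points is at most $\kappa_0|J|\eta(H)$, where
$$\kappa_0=480r^2(4K_0)^{1/r}/K_0\ \ \hbox{in case {\rm (H)}},\qquad\kappa_0=C_2K_0^{-1/2}\ \ \hbox{in case {\rm (O)}}.$$
\end{coro}

\pf Split the intermediate points into classes $m\le m_p^J<2m$, where $m=2^jm_0\le|J|/K_0$. We apply Proposition \ref{rich} to the family $J$ and to each class.

In case (H) take $K=\min(2^{j/2}K_0,|J|/m)$. Then $K\ge K_0$ and $l\le2|J|/(Km)$. For $\delta=\lfloor3rl(4K)^{1/r}\rfloor$ we have
$$\binom{\delta+r}{r}\Big/\binom{2rl+r}{r}\ge\Big(\frac{\delta+r}{2rl+r}\Big)^r>4K .$$
By Lemma \ref{small}, the class contributes at most
$$2m\cdot4r\delta\,\eta(H)\le48r^2\frac{(4K)^{1/r}}{K}|J|\eta(H)\le48r^2\frac{(4K_0)^{1/r}}{K_0}\Big(\frac{K_0}{K}\Big)^{1/2}|J|\eta(H).$$
The sum of $(K_0/K)^{1/2}$ over all classes is at most $\sum_{j\ge0}(2^{-j/4}+2^{-j/2})<10$.

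In case (O) take $K=\min(2^{j/(r(b+1))}K_0,|J|/m)$. By (\ref{root}), the class contributes at most a constant times $K^{-1/2}|J|\eta(H)$. We again sum two geometric series. \qed

\section{Arrangements of hyperplanes}\label{arrsection}

In this section $\cal A$ is an arbitrary central complex arrangement, and $M$ is the complement to its projectivization. An {\it edge} is an intersection of one or more hyperplanes, and its {\it multiplicity} is the number of hyperplanes containing it. Let $\mu_k$ be the largest multiplicity of an edge of codimension $k$.

\begin{theo}\label{arr} There is an absolute constant $c$ with the following property. Let $k\ge1$ and let $\cal A$ have rank at least $k+2$. If $H^k(M,\chi)\ne0$, then there is an edge $G$ of codimension at most $k+1$ and multiplicity at most $ck^4\mu_k$ such that
$$\prod_{D_i\supset G}\chi_i=1 .$$
\end{theo}

\pf Intersect with a general $\PP^{k+1}$. Restriction is injective on $H^k(M,\chi)$, and the strata of the section correspond to the edges of codimension at most $k+1$. So we may assume that we are in case (H), with $n=k$ and $\mu=\mu_k$, and that the hyperplanes have no common point.

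Put $K_0=4\cdot10^8r^2$. Since $(4r^2)^{1/r}\le4$, we have $\kappa_0<1/10$ in Corollary \ref{light}. Suppose that the product is different from $1$ for every edge of multiplicity at most $17K_0^2\mu$. As $r\le2k$, it is enough to derive a contradiction.

The character $\chi$ has isolated resonance, and $m_p>17K_0^2\mu$ for $p\in\Sigma$. By Lemma \ref{torsion} we may assume (\ref{standing}). Normalize $\omega$ so that $\eta(H)=1$.

\medskip
{\it Claim. Let $J$ be a non-empty subfamily such that, for each $p\in\Sigma$, either $m_p^J=0$ or $m_p^J\ge16K_0^2\mu$. Then $e_p>1/2$ for some $p\in\Sigma$ lying on a member of $J$.}

\medskip
Indeed, $|J|=\sum m_p^Je_p$ by Theorem \ref{mass}(b). In particular some $m_p^J$ is positive, so $|J|\ge16K_0^2\mu$. For any $t\le2K_0$ points, inclusion-exclusion gives
$$\sum m_p^J\le|J|+\mu\binom t2\le\frac98|J| .$$
It follows that there are fewer than $2K_0$ heavy points, and that their multiplicities add up to at most $9|J|/8$. All other points of $\Sigma$ with $m_p^J>0$ are intermediate. By Corollary \ref{light}, the heavy points contribute at least $9|J|/10$ to $\sum m_p^Je_p$. So one of them has $e_p\ge4/5$, which proves the claim.

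Apply the claim to the whole arrangement. We get a point $p$ with $e_p>1/2$. Now let $J$ consist of the hyperplanes which miss $p$. This family is non-empty, $m_p^J=0$, and $m_q^J\ge m_q-\mu$ for $q\ne p$. So the claim gives $q\ne p$ with $e_q>1/2$. But Theorem \ref{mass}(d), applied to a hyperplane through $p$ and $q$, gives $e_p+e_q\le1$. \qed

Let $F$ be the Milnor fiber of $\cal A$. It is a cyclic cover of $M$. The eigenspaces of the monodromy on $H^k(F,\CC)$ are the groups $H^k(M,\chi)$ with all $\chi_i$ equal to a root of unity $\lambda$, $\lambda^N=1$. We obtain (\ref{order}):

\begin{coro}\label{milnor} Let $\cal A$ have rank at least $k+2$. The order of each eigenvalue of the monodromy on $H^k(F,\CC)$ divides the multiplicity $m$ of an edge of codimension at most $k+1$ with $m\le ck^4\mu_k$.
\end{coro}

An arrangement in $\PP^{n+1}$ has isolated non-normal crossings exactly when $\mu_n=n$. Together with (\ref{pin}) this gives:

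\begin{coro}\label{innc} Let $D\subset\PP^{n+1}$, $n\ge2$, be a union of hyperplanes with isolated non-normal crossings and without a common point. The support of $\pi_n(\PP^{n+1}-D)\otimes\CC$ lies in the union of the subgroups
$$\prod_{i\in I(x)}\chi_i=1,\qquad x\in D,\quad m_x\le cn^5 .$$
The eigenvalues of the monodromy on $H^n(F,\CC)$ have order at most $cn^5$.
\end{coro}

\section{Ample divisors of bounded degree}\label{amplesection}

In this section we are in case (O), $X$ is simply connected, and $D_i\cdot H^n\le d$ for all $i$. Numerical and linear equivalence agree on $X$. So the classes of the components belong to a finite set of ample classes, which depends only on $X$, $H$ and $d$.

\begin{dfn} The divisor $D$ is of pencil type if it has $n+1$ linearly equivalent components such that, for the rational map $X\dashrightarrow\PP^n$ given by their equations, no component of $D$ dominates $\PP^n$.
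\end{dfn}

For $n=1$ this means that $D$ lies in members of the pencil spanned by two of its components. For hyperplanes it means that $D$ is a cone.

\begin{theo}\label{general} There is a constant $C=C(X,H,d)$ with the following property. If $D$ is not of pencil type and $H^n(X-D,\chi)\ne0$, then there are a point $x\in D$ and integers $a_i\ge0$, $i\in I(x)$, such that
\begin{equation}\label{relation}
\prod_{i\in I(x)}\chi_i^{a_i}=1,\qquad 0<\sum a_i\le C .
\end{equation}
In particular, if all $\chi_i$ are equal to $\lambda$, then $\lambda$ has order at most $C$.
\end{theo}

By (\ref{pin}), for $n\ge2$ this applies to every character in the support of $\pi_n(X-D)\otimes\CC$. For $X=\PP^2$ it bounds the orders of the roots of the Alexander polynomial of $D$.

We call $\chi$ {\it $C$-free} if it satisfies no relation (\ref{relation}). If $C\ge n$, a $C$-free character has isolated resonance, and $m_p>C$ for $p\in\Sigma$. The first lemma allows us to use singular hypersurfaces in Theorem \ref{mass}.

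\begin{lem}\label{cone} Given $n$ and $z$, there is $C$ such that $H^n_c(E_p^\circ\cap\Theta,\chi)=0$ for each $C$-free $\chi$, each $p\in\Sigma$ and each hypersurface $\Theta\subset\PP(T_pX)$ of degree at most $z$.
\end{lem}

\pf The hyperplanes $P_i\subset\PP^n$, $i\in I(p)$, have normal crossings. Fix one of them, say $P_1$, and let $j:\PP^n-P_1\to\PP^n$ be the inclusion. For a locally closed $Z\subset E_p^\circ$, let $\chi_Z$ be the extension by zero of $\chi|_Z$ to $\PP^n-P_1$.

We claim that $Rj_*\chi_Z$ has zero stalks on $P_1$ for $Z=E_p^\circ-\Theta$. Let $y\in P_1$. Take affine coordinates centered at $y$ in which the $P_i$ through $y$ are coordinate hyperplanes. Take a log resolution of the union of these hyperplanes and $\Theta$ which is an isomorphism over the complement of this union.

Such unions form a family of finite type, depending only on $n$ and $z$. A resolution of the generic member of an irreducible family extends to the members over a dense open set. By noetherian induction we can therefore choose the resolution so that the multiplicities of the total transforms of the $P_i$ are bounded in terms of $n$ and $z$.

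The monodromy about a component of the preimage of $P_1$ is then $\prod\chi_i^{a_i}$, with bounded $a_i\ge0$ and $a_1>0$. It is non-trivial if $C$ is large. Each point over $y$ lies on such a component. By the K\"unneth formula, the corresponding direct image on the resolution has zero stalks over $y$. Proper base change gives the claim.

The same holds for $Z=E_p^\circ$, and hence for $Z=E_p^\circ\cap\Theta$. For the latter we obtain $H^n_c(Z,\chi)=H^n(\Theta-P_1,\chi_Z)$. This group vanishes by Artin's theorem, since $\Theta-P_1$ is affine of dimension less than $n$. \qed

\begin{lem}\label{gap} Let $L$ be an ample divisor, and let $z_1,\dots,z_s$ be positive integers with $\sum z_j^r<L^r$. There are $C$ and $\theta>0$, depending only on $X$, $H$, $L$ and the $z_j$, such that
$$\sum z_je_{p_j}\le\eta(L)-\theta\,\eta(H)$$
whenever $\chi$ is $C$-free and satisfies (\ref{standing}), and $p_1,\dots,p_s\in\Sigma$ are distinct.
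\end{lem}

\pf Choose $k$ with $h^0(kL)>\sum_j\binom{(k+1)z_j+n}{r}$. Some $W\in|kL|$ has multiplicity at least $(k+1)z_j$ at each $p_j$. Its tangent cones have degree at most $kL\cdot H^n$. By Lemma \ref{cone} and Theorem \ref{mass}(c), $\sum z_je_{p_j}\le k\eta(L)/(k+1)$. It remains to choose $\theta$ so that $L-(k+1)\theta H$ is ample. \qed

Let $\Lambda$ be a divisor class and $T\subset\Sigma$. Call the pair $(\Lambda,T)$ {\it $\kappa$-tight} for a subfamily $J$ if $T$ lies on $r$ members of $J$ of class $\Lambda$ and
$$\eta(\Lambda)-e(T)\le\kappa\,\eta(H).$$
For such a pair $|T|\le\Lambda^r\le b$.

\begin{lem}\label{tight} Given $\kappa>0$, there is $C'=C'(X,H,d,\kappa)$ with the following property. Assume (\ref{standing}). If $|J|\ge C'$, and $m_p^J\ge C'$ for all but at most $b$ points $p\in\Sigma$, then there is a $\kappa$-tight pair for $J$.
\end{lem}

\pf Choose $K_0$ so that $\kappa_0\le\kappa/2$ in Corollary \ref{light}, and let $C'\ge K_0m_0$. Proposition \ref{rich}, with $K=K_0$ and $m=|J|/K_0$, shows that there are at most $C_1K_0$ heavy points. So the set $S_1\subset\Sigma$ of points which are not intermediate has at most $C_1K_0+b$ elements.

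By Corollary \ref{light} and Theorem \ref{mass}(b), at least half of the members of $J$ satisfy $\eta(D_i)-e(S_1\cap D_i)\le\kappa\eta(H)$. There are boundedly many possibilities for the class of $D_i$ and for the set $S_1\cap D_i$. If $C'$ is large, $r$ of these members have both in common. \qed

\noindent{\it Proof of Theorem \ref{general}.} We first fix the constants. Let $\Lambda,\Lambda'$ be classes of components, and let $T,T'$ be sets of at most $b$ points such that
\begin{equation}\label{cross}
|T|=\Lambda^r,\qquad|T\cap T'|<\Lambda^n\cdot\Lambda' .
\end{equation}
Put $L=k\Lambda+\Lambda'$ and $z_p=k{\bf 1}_T(p)+{\bf 1}_{T'}(p)$. Then
$$L^r-\sum z_p^r=rk^n(\Lambda^n\cdot\Lambda'-|T\cap T'|)+O(k^{n-1}).$$
There are finitely many numerical possibilities, so we can fix $k$ which makes this positive in all of them. By Lemma \ref{gap} there is $\theta>0$ such that, for large $C$ and every $C$-free $\chi$ satisfying (\ref{standing}), the following hold for $T,T'\subset\Sigma$:
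\begin{equation}\label{one}
\eta(\Lambda)-e(T)\ge\theta\eta(H)\qquad\hbox{if }|T|<\Lambda^r,
\end{equation}
\begin{equation}\label{two}
k\big(\eta(\Lambda)-e(T)\big)+\eta(\Lambda')-e(T')\ge\theta\eta(H)\qquad\hbox{if $T,T'$ are as in (\ref{cross})}.
\end{equation}
Fix $0<\kappa<\theta/(k+1)$ and take $C'$ from Lemma \ref{tight}. We also require $C\ge C'+n\Lambda^n\cdot H$ for all $\Lambda$.

Suppose that $\V^n(M)$ contains a $C$-free character. By Lemma \ref{torsion} we may assume (\ref{standing}). We shall show that $D$ is of pencil type.

Lemma \ref{tight}, applied to all the components, gives a $\kappa$-tight pair $(\Lambda,T)$, with components $D_1,\dots,D_r$ say. By (\ref{one}) we have $|T|=\Lambda^r$, so $T=D_1\cap\dots\cap D_r$. These components define a morphism $\varphi:X_0\to\PP^n$ on the blow up $X_0$ of $T$. It maps each exceptional divisor isomorphically.

Any fiber of $\varphi$ misses the proper preimage of one of $D_1,\dots,D_r$. So its image in $X$ meets an ample divisor in a finite set, and the fiber is a curve. It has degree $\Lambda^n\cdot H$, and hence at most that many irreducible components.

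Call $D_j$ {\it horizontal} if it dominates $\PP^n$, and {\it vertical} otherwise. Intersecting with a general fiber, we see that a horizontal component satisfies
\begin{equation}\label{hor}
|T\cap D_j|<\Lambda^n\cdot D_j .
\end{equation}
A vertical component through a point $q\notin T$ contains a component of the fiber through $q$. A curve lies on at most $n$ components of $D$. So $q$ lies on at most $n\Lambda^n\cdot H$ vertical components. Thus each point of $\Sigma-T$ lies on at least $C'$ horizontal ones.

Suppose that some $D_j$ is horizontal. Apply (\ref{two}) with $\Lambda'=D_j$ and $T'=T\cap D_j$. We get $\eta(D_j)>e(T\cap D_j)$, so $\Sigma\ne T$ by Theorem \ref{mass}(b). Hence the family $J$ of horizontal components satisfies the hypotheses of Lemma \ref{tight}.

Let $(\Lambda',T')$ be a $\kappa$-tight pair for $J$. Since $T'$ lies on a horizontal component of class $\Lambda'$, (\ref{hor}) implies (\ref{cross}). Now (\ref{two}) gives $(k+1)\kappa\ge\theta$, contrary to the choice of $\kappa$. So all components are vertical. \qed

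\section{Examples}\label{examples}

We use the following remark twice. Let $M'$ be the complement in $\PP^{n+1}$ to the cone over $N'\ge n+2$ hyperplanes in general position in $\PP^n$. Let all $\chi_i$ equal $\lambda$, a root of unity of order $N'$. As in Lemma \ref{clean}(b), the cohomology of $\chi$ is concentrated in degree $n$. By the Euler characteristic, it has dimension $\binom{N'-2}{n}>0$. For a finite surjective map $\nu:M\to M'$ from a smooth variety, the trace shows that $H^n(M,\nu^*\chi)\ne0$.

\begin{exam} Divisors of pencil type.
\end{exam}
Let $f_1,\dots,f_r$ be general forms of degree $d$ on $\PP^r$. Let $D$ consist of $N\ge n+2$ general members of the linear system which they span. This is a pull back of a cone as above, so $\V^n(M)$ contains a character with all $\chi_i=\lambda$ of order $N$. Hence the exception in Theorem \ref{general} is necessary.

Here $\Sigma$ consists of $d^r$ points of multiplicity $N$. Therefore $\sum t_j^{1/r}=Nd=\deg D$, and Theorem \ref{nori} is sharp up to the factor $4r^2$.

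\begin{exam}\label{elliptic} Arrangements with isolated non-normal crossings and an eigenvalue of order $n+2$.
\end{exam}
Let $\psi:E\to E'$ be an isogeny of elliptic curves of degree $g\ge2$. The effective divisors of degree $n+2$ on $E$ with sum zero form a space $\PP^{n+1}$. Those containing a point $x\in E$ form a hyperplane $H_x$, and any $n+1$ of the $H_x$ are independent. The same holds for $E'$.

Push forward of divisors is a finite map $\nu:\PP^{n+1}\to\PP^{n+1}$. It is \'etale at a general point of each $H_x$, so $\nu^*H_{x'}=\sum_{\psi(x)=x'}H_x$. Take $n+2$ distinct points of $E'$ with sum zero. Their hyperplanes form a cone as above.

The preimage of this cone consists of $g(n+2)$ hyperplanes with isolated non-normal crossings and no common point. The monodromy on $H^n(F)$ has an eigenvalue of order $n+2$. For $n=1$ these are the classical $3$-nets dual to a cubic. For $n=g=2$ we get the configuration of eight planes and eight points considered in \cite[Example 7.4]{ample}.

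\begin{exam} The dependence on $\mu_k$.
\end{exam}
For $k,q\ge2$ consider the arrangement $\prod_{i=1}^{k+1}(x_i^q-z^q)=0$ of rank $k+2$. It has $\mu_k=(k-1)q$. Let all $\chi_i$ equal a root of unity of order $q$.

The part $z\ne0$ of $M$ is a product of $k+1$ punctured lines, and its twisted cohomology lies in degree $k+1$. The part $z=0$ is a torus $(\CC^*)^k$ on which $\chi$ is trivial. The Gysin sequence gives
$$H^k(M,\chi)=H^{k-2}((\CC^*)^k,\CC)\ne0 .$$
So for each $k\ge2$ the linear dependence on $\mu_k$ in (\ref{order}) is optimal.

\medskip
We have not determined the optimal dependence on the dimension. By Corollary \ref{innc} and Example \ref{elliptic}, the largest order of an eigenvalue on $H^n(F)$, for non-concurrent hyperplanes in $\PP^{n+1}$ with isolated non-normal crossings, lies between $n+2$ and $cn^5$.

\begin{prob} Is this order bounded by a linear function of $n$? Does Theorem \ref{general} extend to isolated non-normal crossings which are not ordinary?
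\end{prob}

\end{document}
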